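\documentclass[prl,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pl{\mathrm{poly}(L)}

\begin{document}

\title{Maximum entropy from Chebyshev moments:
Polynomial stability and a nearly linear-time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density of maximum Shannon entropy with $m$ prescribed
Chebyshev moments depends stably on the data and can be computed in nearly
linear time. Its logarithm is locally Lipschitz in the moments, with a
constant polynomial in $m/\eta$, where $\eta$ measures the distance to the
boundary of moment space. A deterministic algorithm finds the density to
uniform relative error $\epsilon$ in $m\,\mathrm{polylog}(m/\eta\epsilon)$ bit
operations, including all integration and rounding. The algorithm also
accepts inconsistent data with error bars, and it is backward stable for
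singular distributions. We discuss the consequences for the uniform
distribution, a double-delta function and the Fermi level of a solid.
\end{abstract}

\maketitle

Many distributions in physics are accessible only through their moments. The
density of states of a large Hamiltonian is a familiar case, since its moments
require only matrix-vector products. Finitely many moments do not in general
determine a distribution~\cite{Shohat}, and the maximum entropy (maxent)
principle~\cite{Jaynes} selects the least committed density that agrees with
them. Following Mead and Papanicolaou~\cite{Mead}, this prescription became a
standard tool, notably in electronic structure theory~\cite{Sankey,Silver}.
Resolution improves with the number $m$ of moments, so one would like to know
how the sensitivity and the cost of the solution grow with $m$.

Several algorithms work well in practice. Silver and R\"oder~\cite{Silver}
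fitted about a thousand Chebyshev moments. Bandyopadhyay, Bhattacharya, Biswas
and Drabold~\cite{BBBD} discretized the entropy and adjusted one dual variable
at a time, in the manner of Bregman~\cite{Bregman}. They observed stable
behavior with up to 500 moments (see also Ref.~\cite{Biswas}). A recent Newton
solver~\cite{sdos} meets ill-conditioning with exact moments of singular
spectra and relieves it by placing a floor on the error bars. The evidence for
the stability and speed of these methods is numerical.

Rigorous bounds come from more general theories. The method of Sutter
{\em et al.}~\cite{Sutter} reaches accuracy $\epsilon$ in
$O(\epsilon^{-1}\ln\epsilon^{-1})$ iterations, given a strictly feasible point.
That of Leake and Vishnoi~\cite{Leake} takes a time polynomial in $m$,
$\ln(1/\epsilon)$ and the inverse distance $1/\eta$ to the boundary of moment
space, given an integration oracle. For a class of finite supports, Straszak
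and Vishnoi~\cite{Straszak} remove the dependence on $\eta$ and prove H\"older
stability in total variation. Barron and Sheu~\cite{Barron} obtain Lipschitz
stability, but their constant is exponential in $\max|\ln p|$, a quantity that
can be of order $1/\eta$.

In this paper we show that the Lipschitz constant is polynomial in $m/\eta$,
and we give an algorithm whose cost is $m$ times a power of a logarithm.
Reading the data already takes $m$ operations, so the cost is optimal up to
that factor. We first prove the stability bound. We then transform the dual
problem into a chain of locally coupled cells and solve it by updating a few
cells at a time. Finally we apply the results to the kinds of distribution
studied in Ref.~\cite{BBBD}.

We work on $[0,1]$ with the shifted Chebyshev polynomials
$T_k^*(x)=T_k(2x-1)$, where $0\le k\le m$ and $m\ge1$. For
$\lambda\in\mathbb R^{m+1}$ let $q_\lambda=\sum_k\lambda_kT_k^*$ and
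$p_\lambda=\exp q_\lambda$, and write $\mu_k[p]=\int T_k^*p\,dx$. The Euclidean
norm $|\cdot|$ and the maximum norm on $[0,1]$ are related by
\be\label{norms}
|\lambda|/\sqrt2\le\|q_\lambda\|_\infty\le\sqrt{m+1}\,|\lambda| .
\ee
We use the entropy $S[p]=\int(p-p\ln p)\,dx$, which exceeds Shannon's by one
when $p$ is normalized. Given data $\mu_k$ with error bars $\sigma_k$, the
maxent density $p^*$ maximizes
\be\label{primal}
S[p]-\sum_{k=0}^m\frac{(\mu_k[p]-\mu_k)^2}{2\sigma_k^2}.
\ee
For exact data ($\sigma=0$) it maximizes $S$ subject to $\mu[p]=\mu$. In both
cases the dual problem is to minimize
\be\label{dual}
d(\lambda)=\int_0^1p_\lambda\,dx-\mu\cdot\lambda
+\frac12\sum_{k=0}^m\sigma_k^2\lambda_k^2 .
\ee
A minimizer $\lambda^*$ satisfies
\be\label{opt}
\mu_k[p_{\lambda^*}]=\mu_k-\sigma_k^2\lambda_k^* .
\ee
It gives the unique solution $p^*=p_{\lambda^*}$, because
$p-p\ln p\le e^q-qp$ with equality only at $p=e^q$. We define the {\em margin}
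of the data by
\be
\eta=\min\{\mu\cdot\lambda:\ q_\lambda\ge0\ \mbox{on}\ [0,1],\
\|q_\lambda\|_\infty=1\}.
\ee
If $\mu$ lies in the cone of moment vectors, Eq.~(\ref{norms}) shows that its
distance to the boundary is between $\eta/\sqrt2$ and $\eta\sqrt{m+1}$. Our
results are the following.

\medskip
{\em Theorem 1.} Let $\sigma=0$, $\mu_0=1$ and $\eta>0$, and put
$\gamma=2^{-23}\eta^6m^{-12}/\ln^2(6m^2/\eta)$. Then $p^*$ exists and
\be\label{cond}
\gamma\le\min\left\{\int h^2p^*dx:\ \deg h\le m,\ \|h\|_\infty=1\right\}
\le\eta .
\ee
If $|\mu'-\mu|\le\gamma/5$, the maxent density $p'$ for the data $\mu'$ also
exists, and
\be\label{lip}
\|\ln p'-\ln p^*\|_\infty\le5|\mu'-\mu|/\gamma .
\ee

{\em Theorem 2.} There is an absolute constant $c$ with the following
property. Let $L\ge2$ be an integer with $m<2^L$, and let $\epsilon=2^{-L}$. In
each case below, a deterministic algorithm finds the stated $\lambda$ in at
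most $mL^c$ bit operations on a random access machine.

(a) If $|\mu_k|\le2^L$ and
$2^{-L}\le\sigma_0\le\dots\le\sigma_m\le2^L$, then
$\|\ln p_\lambda-\ln p^*\|_\infty\le\epsilon$. The data need not be the moments
of any distribution~\cite{note1}.

(b) If $\sigma=0$, $\mu_0=1$ and $\eta\ge2^{-L}$, then
$\|\ln p_\lambda-\ln p^*\|_\infty\le\epsilon$.

(c) If $\mu$ is the moment vector of any probability measure on $[0,1]$, then
$|\mu[p_\lambda]-\mu|\le\epsilon$, and $S[p_\lambda]\ge S[p]-\epsilon$ for every
density $p$ with moments $\mu$.
\medskip

The quadratic form in Eq.~(\ref{cond}) is the Hessian of $d$ at the solution.
Its condition number is therefore polynomial in $m$ if and only if $1/\eta$
is. Case (c) is a statement of backward stability, since $p_\lambda$ is the
exact maxent density for data within $\epsilon$ of those given.

We begin with the proof of Theorem 1. Markov's inequality states that
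$\|h'\|_\infty\le2m^2\|h\|_\infty$ for polynomials of degree at most $m$ on
$[0,1]$. Suppose that $q=q_\lambda$ has maximum $a$ and minimum $a-W$. Then
$q\ge a-1$ on an interval of length $1/(2m^2\max(1,W))$, so
\be\label{peak}
e^a\le Y\int e^q\,dx,\qquad Y=2e\,m^2\max(1,W).
\ee
Applying the definition of $\eta$ to $a-q$ gives
$\mu\cdot\lambda\le a-\eta W$. Hence $d\ge e^a/Y-a+\eta W$, which tends to
infinity with $|a|+W$, and a minimizer exists.

At the minimizer $\mu\cdot\lambda^*=\int p^*\ln p^*dx\ge0$, so $W\le a/\eta$.
Put $P=\max p^*=e^a$ and $\Lambda=2em^2/\eta$, and note that $\eta\le1$.
Equation~(\ref{peak}) gives $P\le\Lambda\max(1,\ln P)$. Since
$\ln P\le\ln\Lambda+P/(2\Lambda)$, we obtain
\be\label{height}
P\le2\Lambda\ln\Lambda,\qquad \|\ln p^*\|_\infty\le\eta^{-1}\ln P .
\ee

The margin controls nonnegative polynomials of degree $m$, whereas $h^2$ has
degree up to $2m$. We bridge this gap by moving roots. Let
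$x_1<x_2<\cdots$ be the points of $(0,1)$ at which $h$ changes sign, and
define
\be
g(x)=\pm h(x)\prod_i(x-x_i)^{(-1)^i}.
\ee
This is a polynomial of degree at most $m$ with no sign change in $(0,1)$, and
we choose the sign so that $g\ge0$. Let $\mathrm{dist}(x)$ be the distance to
the nearest $x_i$, or 1 if there is none. If $d_1<d_2<\dots\le1$ are the
distances from $x$ to the $x_i$ on one side of it, grouping consecutive
factors in the two possible ways gives
$d_1\le d_1d_2^{-1}d_3d_4^{-1}\cdots\le1$. The products for the two sides enter
$g/|h|$ with opposite exponents. Therefore
\be\label{interlace}
|h|\,\mathrm{dist}\le g\le|h|/\mathrm{dist}.
\ee

The set where $\mathrm{dist}<s$ has length at most $2ms$, so
\be
\eta\|g\|_\infty\le\int gp^*dx\le\frac1s\int|h|p^*dx+2msP\|g\|_\infty .
\ee
Taking $s=\eta/(4mP)$ gives $\int|h|p^*dx\ge\eta^2\|g\|_\infty/(8mP)$. If
$\|h\|_\infty=1$, then $|h|\ge1/2$ on an interval of length $1/(4m^2)$. That
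interval contains a point with $\mathrm{dist}\ge1/(16m^3)$, so
Eq.~(\ref{interlace}) gives $\|g\|_\infty\ge1/(32m^3)$. By the Cauchy--Schwarz
inequality and Eq.~(\ref{height}),
\be
\int h^2p^*dx\ge\left(\frac{\eta^2}{256\,m^4P}\right)^2\ge\gamma .
\ee
For the upper bound in Eq.~(\ref{cond}), take for $h$ the polynomial that
attains the margin, and use $h^2\le h$.

Equation~(\ref{lip}) follows by a convexity argument of the kind used in
Ref.~\cite{Barron}. Let $s=5|\mu'-\mu|/\gamma\in(0,1]$, and add to $\ln p^*$ any
polynomial $h$ of degree at most $m$ with $\|h\|_\infty=s$. Since
$e^h-1-h\ge h^2/3$, the dual function for $\mu'$ increases by at least
$\gamma s^2/3-\sqrt2\,|\mu'-\mu|s>0$. Being convex, it has its minimum inside
this sphere. This proves Theorem 1.

We turn to Theorem 2 and first reduce it to a single case. Throughout,
$O(L)$ and $\pl$ stand for linear and polynomial bounds with absolute
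constants. In case (a), $d(\lambda^*)\le d(0)=1$ implies
$|\lambda^*|\le2^{O(L)}$. Equation~(\ref{opt}) with $k=0$ then gives
$\int p^*dx\le2^{O(L)}$. By Eq.~(\ref{peak}) we can fix an integer $M=O(L)$ with
\be\label{cap}
\ln p^*\le M-1 .
\ee
Since $d$ is $4^{-L}$-strongly convex, the data may be rounded to $O(L)$ digits.

Cases (b) and (c) follow from (a), with $L$ replaced by a large multiple of
itself, on giving all moments the same small error bar $\sigma=2^{-O(L)}$. Call
the minimizer $\lambda^\sigma$. By Eq.~(\ref{opt}), its density is the exact
maxent density for data at distance $\sigma^2|\lambda^\sigma|$ from $\mu$. In
case (b), comparing the two minimizations gives
$|\lambda^\sigma|\le|\lambda^0|$, and Eqs.~(\ref{height}) and (\ref{lip}) give
the result. In case (c), $\mu\cdot\lambda\le a$, so Eq.~(\ref{peak}) and
$d(\lambda^\sigma)\le1$ give
\be
\tfrac12\sigma^2|\lambda^\sigma|^2\le1+a-e^a/Y\le\ln Y=O(\ln(m/\sigma)).
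\ee
The moment error is thus $O(\sigma\sqrt{\ln(m/\sigma)})$, which we make less
than $\epsilon/2$. This density maximizes (\ref{primal}), so its entropy is at
least that of any density with moments $\mu$. Both conclusions survive, to
within $\epsilon$, a sufficiently small error $2^{-O(L)}$ in the exponent.

In case (a) we may also assume that the error bars are powers of two. Let
$\hat\sigma_k\in[\sigma_k,2\sigma_k)$ be such a power. Map $\lambda$ to the
minimizer $\lambda^+$ for the error bars $\hat\sigma_k$ and the data
$\mu_k+(\hat\sigma_k^2-\sigma_k^2)\lambda_k$. The fixed point is $\lambda^*$.
Since $\mu[p_\lambda]$ is the gradient of a convex function,
Eq.~(\ref{opt}) shows that differences of inputs and outputs obey
$\sum_k\hat\sigma_k^2(\Delta\lambda_k^+)^2\le
\sum_k(\hat\sigma_k^2-\sigma_k^2)\Delta\lambda_k\Delta\lambda_k^+$.
The map therefore contracts the norm
$(\sum_k\hat\sigma_k^2\lambda_k^2)^{1/2}$ by $3/4$, and $O(L)$ applications, each
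accurate to $2^{-O(L)}$, suffice. From now on the sequence $\sigma_k$ has only
$O(L)$ jumps.

Each $\lambda_k$ acts on the whole interval, and our next task is to find
variables that act locally. Let $n=2^\ell$ with $8(m+1)\le n<16(m+1)$. Put
$x=(1+\cos\theta)/2$, so that $T_k^*=\cos k\theta$, and divide $[0,\pi]$ into
$n$ equal cells with centers $\theta_j=\pi(j-\frac12)/n$. Extend vectors
$y\in\mathbb R^n$ by $y_{1-j}=y_j=y_{j+2n}$, and let
$(Ky)_j=(y_{j-1}+y_{j+1})/2$. The vectors $\phi_k=(\cos k\theta_j)_j$,
$0\le k<n$, are orthogonal eigenvectors of $K$, with $|\phi_0|^2=n$ and
$|\phi_k|^2=n/2$ otherwise. The eigenvalues $\cos(\pi k/n)$ are at least
$4/n^2$ apart.

Define $\rho_0=\sqrt2/\sigma_0$, $\rho_k=1/\sigma_k$ for $1\le k\le m$, and
$\rho_k=0$ for $k>m$. We approximate this step sequence by Newman's
method~\cite{Newman}. Let
\be
U(s)=\prod_{i=0}^{2\ell}(2^{-i}+s)^{2N}.
\ee
For $n^{-2}\le s\le2$, one factor of $U(-s)/U(s)$ is at most $9^{-N}$ and the
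others are at most 1. Thus $U(s)/[U(s)+U(-s)]$ is within $9^{-N}$ of the unit
step for $n^{-2}\le|s|\le2$, and its denominator is at least $U(0)$. For each
jump of $\rho_k$, center such a step at a binary fraction between the two
eigenvalues concerned, at least $n^{-2}$ from both. Add the steps, with rounded
heights, over a common denominator. For any chosen $r=O(L)$, a suitable
$N=O(L)$ yields polynomials $D$ and $E$ with
\be\label{filter}
|\tilde\rho_k-\rho_k|\le4^{-r},\qquad
\tilde\rho_k\equiv\frac{D(\cos(\pi k/n))}{E(\cos(\pi k/n))}.
\ee
Their degrees and coefficient lengths are $\pl$, and $E\ge2^{-\pl}$. The
matrices $D(K)$ and $E(K)$ therefore have bandwidth $\pl$.

The new variable is $y$. It determines $\xi$, $v$ and $\lambda$ through
\be\label{change}
E(K)y=\sum_{k<n}\xi_k\phi_k,\qquad
v=D(K)y=\sum_{k<n}\tilde\rho_k\xi_k\phi_k,\qquad \lambda_k=\rho_k\xi_k .
\ee
On cell $j$ put $u=n(\theta-\theta_j)/\pi\in[-\frac12,\frac12]$, and let $z_j(u)$
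be the polynomial of degree at most $2r$ with $z_j(i)=v_{j+i}$ for integers
$|i|\le r$. With $\hat\mu=(\mu_0\phi_0+2\sum_{k=1}^m\mu_k\phi_k)/n$, define the
convex functions
\be\label{F}
F_j=\int_{\mathrm{cell}\ j}e^{z_j}dx-\hat\mu_jv_j+\frac1n[E(K)y]_j^2,\qquad
F=\sum_{j=1}^nF_j .
\ee
Each $F_j$ involves only the $y_i$ with $|i-j|\le b$, where $b=\pl$.

We compare $F$ with $\tilde d(\xi)=d(\lambda)+\frac12\sum_{k>m}\xi_k^2$. This
function is 1-strongly convex, and its minimizer $\xi^*$ corresponds to
$\lambda^*$ and to a vector $y^*$. The quadratic terms of $F$ and $\tilde d$
agree exactly. For $k\le m$ we have $\pi k/n<1/2$, so the Lagrange remainder
formula shows that $\cos k\theta$ is interpolated with error at most $4^{-r}$.
Each Lagrange basis polynomial is bounded on the cell by
$r!^2/[(r+i)!(r-i)!]\le1$. Equation~(\ref{filter}) now gives
\be
|z_j-q_\lambda|+|\hat\mu\cdot v-\mu\cdot\lambda|\le2^{O(L)-r}|\xi|
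\ee
on cell $j$, with an $O(L)$ independent of $r$.

Both $F$ and $\tilde d$ are at least $\frac12|\xi|^2-2^{O(L)}|\xi|$, so
$|\xi|\le2^{O(L)}$ wherever either is at most 3. Given $\zeta=2^{-O(L)}<1$, we
can therefore choose $r=O(L)$ so that at such points $|z_j-q_\lambda|\le1$, and
also $|F-\tilde d|\le\zeta$ if all $z_j\le M$. This applies to $y^*$, by
Eq.~(\ref{cap}) and $\tilde d(\xi^*)\le1$. It is now enough to find $y$ with
\be\label{goal}
z_j\le M\ \mbox{on every cell},\qquad F(y)\le F(y^*)+\zeta .
\ee
Indeed, such a $y$ has $\tilde d(\xi)-\tilde d(\xi^*)\le3\zeta$ and hence
$|\xi-\xi^*|^2\le6\zeta$. We fix $\zeta$ so that this implies
$\|q_\lambda-\ln p^*\|_\infty\le\epsilon/2$.

We impose $z_j\le M$ through a sum of squares. The map $u=s/(1+s^2)$ takes the
real line onto the cell. Put $\psi=(1,s,\dots,s^{2r})^T/(1+s^2)^r$. A polynomial
that is nonnegative on the line is a sum of squares, so $z_j\le M$ holds
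exactly when $M-z_j=\psi^TX_j\psi$ for some matrix $X_j\succeq0$. The constant 1
is represented by the diagonal matrix $J$ with entries $\binom{2r}{i}$. Fix a
linear map $\Gamma$ that assigns a symmetric representing matrix to each
polynomial, with $\Gamma(1)=J$, and a basis $Z_i$ of the symmetric matrices
whose antidiagonal sums vanish. Both can be chosen rational, with $\pl$
digits. The general representation is then
\be
X_j=\Gamma(M-z_j)+\sum_iw_{ji}Z_i ,
\ee
where the variables $w_{ji}$ belong to cell $j$ alone.

At $y^*$ choose $w^*$ so that all $X_j\succeq0$. These matrices have norm at
most $R=2^{\pl}$. To see this, integrate $(1+s^2)^{2r}\psi^TX_j\psi$ over
$[0,1]$, and recall that the Hilbert matrix of order $2r+1$ has least
eigenvalue at least $2^{-O(r)}$. Let $y^\circ$ be the constant vector for which
$v_j=M-R$. We collect the variables in $\omega=(y-y^\circ,w)$, and write
$\omega_j$ for the part consisting of the $w_{ji}$ and the $y_i-y_i^\circ$ with
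$|i-j|\le b$. Thus $X_j=RJ$ at $\omega=0$. The point $\omega^*$ given by
$(y^*,w^*)$ satisfies $|\omega_j^*|\le R'$ for some $R'=2^{\pl}$.

We take as the domain of $\omega_j$ the set on which the three {\em slacks}
$X_j$, $2RJ-X_j$ and $R'^2-|\omega_j|^2$ are positive definite. Its closure
contains $\omega_j^*$. On this domain define
\be\label{barrier}
B_j=-G^2\ln\left[\det X_j\,\det(2RJ-X_j)\,(R'^2-|\omega_j|^2)\right]
+\mathrm{const},\qquad f_j=F_j/\tau+B_j ,
\ee
with $B_j(0)=0$. The weight $\tau$ will stay above a value
$\tau_{\min}=2^{-O(L)}$ fixed below, and
$G=\lceil M+\ln(1/\tau_{\min})\rceil\ge3$. The function $B_j$ is even and
convex, so $B_j\ge0$ and $\nabla B_j(0)=0$. It is $G^2$ times a standard
logarithmic barrier~\cite{Nesterov}, so its derivatives along any line satisfy
\be\label{nu}
|B_j'''|\le(2/G)(B_j'')^{3/2},\qquad (B_j')^2\le\nu B_j'',\qquad
\nu=G^2(4r+3).
\ee

The barrier controls the exponential, however narrow its peaks may be. Along a
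line we have
\[
|z_j'|=|\psi^TX_j'\psi|\le(M-z_j)\|X_j^{-1/2}X_j'X_j^{-1/2}\|
\le(M-z_j)\sqrt{B_j''}/G .
\]
Split $F_j'''=\int(z_j')^3e^{z_j}dx$ according to whether $M-z_j\le G$. Since
$s^3e^{-s}$ decreases for $s\ge3$,
\be
|F_j'''|\le\sqrt{B_j''}\,F_j''+e^{M-G}(B_j'')^{3/2}\le\tau(f_j'')^{3/2}.
\ee
This is a compatibility estimate in the spirit of Nesterov and
Nemirovskii~\cite{NN}. Together with Eq.~(\ref{nu}) it gives
$|f_j'''|\le2(f_j'')^{3/2}$, so $f_j$ is self-concordant.

We shall use the following standard properties of such a function
$f$~\cite{Nesterov}. Let $\varrho$ be the length of a vector $\Delta$ in the
{\em local norm} at $\omega$, that is,
$\varrho^2=\Delta\cdot\nabla^2f(\omega)\Delta$.

(i) If $\varrho<1$, then $\omega+\Delta$ is in the domain, and the Hessian there
lies between $(1-\varrho)^2$ and $(1-\varrho)^{-2}$ times $\nabla^2f(\omega)$.
By integration, linearizing the gradient makes an error of at most
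$\varrho^2/(1-\varrho)$ in the dual norm.

(ii) If $\omega+\Delta$ is in the domain, then
$[\nabla f(\omega+\Delta)-\nabla f(\omega)]\cdot\Delta\ge\varrho^2/(1+\varrho)$.
By symmetry, $\varrho$ may be measured at either end.

(iii) If $\omega+\Delta$ is in the domain, then
$f(\omega+\Delta)\ge f(\omega)+\nabla f(\omega)\cdot\Delta+\varrho-\ln(1+\varrho)$.

We can now describe the iteration. The closest earlier result is that of Dong,
Lee and Ye~\cite{Dong}, who solve convex programs of small treewidth, with
blocks of constant size, in nearly linear expected time. We borrow from them
the idea of keeping the iterate implicitly on an elimination tree. Delayed
updates on dyadic time scales come from the same line of
work~\cite{Cohen,Dong,Lee}, and keeping one quadratic model per term is the
idea of incremental Newton methods~\cite{Rodomanov}. Our blocks grow with $L$
and contain integrals, and we want a deterministic count of bit operations, so
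we give a separate analysis.

Cell $j$ stores an anchor $\bar\omega_j$, a weight $\bar\tau_j$, and the
second-order Taylor polynomial $Q_j$ of $F_j+\bar\tau_jB_j$ at the anchor. Let
$H_j$ be the Hessian of $Q_j$, and put
$\|\Delta\|_j^2=\Delta\cdot H_j\Delta/\bar\tau_j$. The iterate $\omega(t)$ is
defined as the exact minimizer of $\sum_jQ_j$ after pass $t$. To {\em refresh}
a cell in pass $t$ is to set $\bar\omega_j=\omega_j(t-1)$ and
$\bar\tau_j=\tau_t$, and to recompute $Q_j$. The parameters are
\be
\delta=\frac{c_0}{\ell^2},\qquad \beta=\frac{\delta}{8\ell},\qquad
\kappa=\frac{\delta^2}{\lceil\sqrt\nu\,\rceil},\qquad
\tau_t=\tau_0(1+\kappa)^{-\lfloor t/n\rfloor},
\ee
where $c_0$ is a small rational constant. We allow rounding errors of
$\delta^2$ in the anchor and in the gradient of $Q_j/\bar\tau_j$ there, measured
in $\|\cdot\|_j$ and its dual. We also allow a relative error $\delta$ in the
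form $H_j$. We take $\tau_0=2^{\pl}$ so large that the gradients at $\omega=0$
may be rounded to zero.

Step 1: Set $t=0$. Give every cell the anchor 0, the weight $\tau_0$ and zero
gradient, so that $\omega(0)=0$. Create empty lists numbered
$i=0,\dots,\ell-1$.

Step 2: Increase $t$ by one. Select cell $(t\bmod n)+1$, and remove one cell
from each nonempty list. Refresh these cells, of which there are at most
$\ell+1$.

Step 3: For each $i<\ell$ such that $2^i$ divides $t$, put
$\Delta=\omega(t)-\omega(t-2^i)$. Fill list $i$ with the cells that were not
refreshed in the last $2^i$ passes and have
$\Delta_j\cdot H_j\Delta_j>\beta^2\tau_t$. An error of $\beta^2\tau_t/2$ is
allowed in this comparison.

Step 4: If $\tau_t>2\tau_{\min}$, return to Step 2. Otherwise read off $y$, and
obtain $\lambda$ from Eq.~(\ref{change}) by a fast cosine transform.

The number of passes is $O(n\kappa^{-1}\ln(\tau_0/\tau_{\min}))=n\,\pl$. The
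main point is that no cell drifts far from its anchor:
\be\label{drift}
\|\omega_j(t)-\bar\omega_j\|_j\le\delta\qquad\mbox{for all $j$ and $t$}.
\ee
By (i), this keeps the iterates in the domain. Before proving it, we record
the accuracy of a model. Suppose that $Q_j$ is evaluated within $\delta$ of its
anchor, and that $\tau\le\bar\tau_j\le(1+\kappa)^2\tau$. Then
\be\label{res}
\nabla Q_j/\tau=\nabla f_j+e_j,\qquad \|e_j\|^*\le\alpha=O(\delta^2),
\ee
in the dual local norm of $f_j$ at that point. Indeed, linearization and
rounding contribute $O(\delta^2)$ by (i). The change of weight contributes
$(\bar\tau_j/\tau-1)\nabla B_j$, which is $O(\kappa\sqrt\nu)$ by Eq.~(\ref{nu}).
All the norms involved agree within absolute factors. We take $c_0$ small
enough that $\alpha\le1/4$.

Assume now that Eq.~(\ref{drift}) holds at all times before $T$. Consider first
a single pass $t\le T$, with $\Delta=\omega(t)-\omega(t-1)$. Stationarity of the
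old and new sums gives
\[
\sum_j\Delta_j\cdot H_j\Delta_j=\sum_{j\ \mathrm{refreshed}}
\left(\nabla Q_j^{\mathrm{old}}-\nabla Q_j^{\mathrm{new}}\right)\cdot\Delta_j ,
\]
with the new Hessians on the left and the gradients taken at $\omega_j(t-1)$.
Both models satisfy Eq.~(\ref{res}) there. The Cauchy--Schwarz inequality
therefore gives
\be\label{single}
\Big(\sum_j\|\Delta_j\|_j^2\Big)^{1/2}=O(\alpha\sqrt\ell)\le\beta .
\ee

Consider next a time $t<T$ at which list $i$ is filled, with $\Delta$ as in
Step 3 and $\tau=\tau_t$. Let $\mathcal A$ be the set of cells refreshed in the
last $2^i$ passes, so that $|\mathcal A|\le(\ell+1)2^i$. Subtract the
stationarity conditions at the two times and take the scalar product with
$\Delta$. The terms sum to zero. A cell outside $\mathcal A$ contributes
$\Delta_j\cdot H_j\Delta_j$. For a cell in $\mathcal A$, let $\varrho$ be the
larger of the local norms of $\Delta_j$ at its two ends. By (ii) and
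Eq.~(\ref{res}), its contribution is at least
\[
\tau\left(\frac{\varrho^2}{1+\varrho}-2\alpha\varrho\right)\ge-2\alpha^2\tau ,
\]
as one checks separately for $\varrho\le1$ and $\varrho\ge1$. This holds however
often the cell was refreshed. Consequently
\be\label{window}
\sum_{j\notin\mathcal A}\Delta_j\cdot H_j\Delta_j
\le2\alpha^2\tau(\ell+1)2^i\le2^i\,\frac{\beta^2\tau}{2},
\ee
because $\alpha^2\ell/\beta^2=O(\delta^2\ell^3)$ is small. List $i$ thus receives
at most $2^i$ cells, and each of them is scheduled for one of the next $2^i$
passes.

To complete the induction, fix a cell $j$. Let $t_0+1\le T$ be the pass of its
last refresh, with $t_0=0$ if there was none. Step 2 ensures that $T-t_0\le n$.
Call a dyadic interval $[t-2^i,t]$ admissible if $t-2^i\ge t_0+1$ and
$t+2^i\le T$. The cell was not refreshed during such an interval. Nor was it
put on list $i$ at time $t$, for it would then have been refreshed again by
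time $T$. It therefore moved by at most $2\beta$ in the norm $\|\cdot\|_j$.

The maximal admissible intervals tile $[t_0+1,T-1]$, and there are at most
three of each length. Indeed, the dyadic parent of a maximal interval either
begins before $t_0+1$ or ends too late. The first possibility occurs at most
once. The second forces $T-3\cdot2^i<t\le T-2^i$ and occurs at most twice.
Adding the error in the anchor, and Eq.~(\ref{single}) for the first and last
passes, we find that the drift is at most
$\delta^2+2\beta+6\ell\beta\le\delta$. This proves Eq.~(\ref{drift}).

We next show that the final iterate $\omega$ satisfies Eq.~(\ref{goal}). The
condition $z_j\le M$ holds throughout the domain. Let
$\omega'=(1-\chi)\omega^*$ with $0<\chi<1$. By concavity, the slacks at $\omega'$
are at least $\chi$ times their values at 0, so
$B_j(\omega_j')\le\nu\ln(1/\chi)$. Apply (iii) with $\Delta=\omega'-\omega$, sum
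over the cells, and use stationarity and Eq.~(\ref{res}). Since
$\varrho-\ln(1+\varrho)-\alpha\varrho\ge-1$, we get
$\sum_jf_j(\omega_j)\le\sum_jf_j(\omega_j')+n$. The convexity of $F$ and
$B_j\ge0$ now give
\be
F(\omega)-F(\omega^*)\le\chi\,|F(0)-F(\omega^*)|
+2n\tau_{\min}[1+\nu\ln(1/\chi)].
\ee
Some $\chi=2^{-\pl}$, independent of $\tau_{\min}$, makes the first term less
than $\zeta/2$. Since $\nu$ grows only as $\ln^2(1/\tau_{\min})$, some
$\tau_{\min}=2^{-O(L)}$ does the same for the second term. This establishes
Eq.~(\ref{goal}).

It remains to carry out a pass at an average cost of $\pl$. Place the cells in
order at the leaves of a balanced binary tree. The cells below a node share at
most $4b$ variables with the other cells; call these the boundary variables of
the node. The node stores the sum of the $Q_j$ below it, minimized over all
but its boundary variables. It also stores the affine rule for the variables
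eliminated at that node, and the time of the last refresh below it. These data
follow from those of its children by one Schur complement of size $\pl$. A
refresh changes only one path to the root, and any $\omega_j(t)$ is found by
descending one path. We copy nodes instead of overwriting them, so earlier
iterates remain available.

For Step 3, consider a node with no cell of $\mathcal A$ below it. Its interior
variables are the same affine function of its boundary variables at both
times. The sum of $\Delta_j\cdot H_j\Delta_j$ below it is therefore its stored
Hessian form, evaluated on the change in the boundary variables. We search from
the root, entering a node only if it lies above a cell of $\mathcal A$ or this
sum exceeds $\beta^2\tau_t$, with the tolerance of Step 3. The leaves reached
outside $\mathcal A$ form the list. By Eq.~(\ref{window}), at most
$|\mathcal A|+2^i$ nodes are entered at each depth. List $i$ thus costs
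$2^i\,\pl$ operations once every $2^i$ passes, as required.

All of this can be done with $\pl$ digits. Let $\varrho_j$ be the local norm of
the vector $\omega_j(t)$ at the point $\omega_j(t)$. Stationarity, (ii) and
Eq.~(\ref{res}) give
\be
\sum_j[(1-\alpha)\varrho_j-1]\le-\sum_j\nabla f_j(0)\cdot\omega_j(t)\le2^{\pl},
\ee
so $\varrho_j\le2^{\pl}$. By (i), the point $(1+2^{-\pl})\omega_j(t)$ is still in
the domain. Concavity along the segment from 0 to this point shows that all
slacks at $\omega_j(t)$ are at least $2^{-\pl}$. The coefficients of $Q_j$ are
therefore at most $2^{\pl}$, while the last factor in Eq.~(\ref{barrier}) keeps
the eigenvalues of $H_j$ above $2^{-\pl}$.

The matrices inverted in the tree are principal blocks of Schur complements of
sums of at most $n$ of the $H_j$. They obey bounds of the same form, uniformly
over the tree. Each of the $\ell+1$ levels thus magnifies rounding errors by at
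most $2^{\pl}$, and so does the whole tree. Errors do not accumulate from pass
to pass, because nodes are always recomputed from their children. The two
cosine transforms, for $\hat\mu$ and for $\xi$, cost $n\,\pl$ at this precision.

Finally, a refresh needs the integrals
$\int_{-1/2}^{1/2}u^ie^{z_j(u)}\sin(\theta_j+\pi u/n)\,du$ for $i\le4r$, with
error $O(e^{-A})$ for some integer $A=\pl$. Locate the real roots of $z_j+A$ to
$\pl$ digits, which takes polynomial time~\cite{Basu}, and discard the set where
$z_j<-A$. At most $2r+1$ intervals remain, and on them $-A\le z_j\le M$. There
we replace the exponential and the sine by Taylor polynomials of degree
$O(A+M)$ and integrate the resulting polynomial exactly. The cost is $\pl$ bit
operations, whatever the width of the peaks. This completes the proof of
Theorem 2.

We now consider the two test distributions of Ref.~\cite{BBBD}. For the uniform
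distribution, Markov's inequality gives $\eta\ge1/(8m^2)$. Case (b) therefore
recovers it to relative error $\epsilon$, end points included, in
$m\,\mathrm{polylog}(m/\epsilon)$ operations. The same is true of the maxent
density of any distribution bounded below by a positive multiple of a finite
product $\prod_i|x-b_i|^{s_i}$ with $s_i\ge0$. Half of any interval of length
$1/(4m^2)$ lies at least a constant times $m^{-2}$ from all the $b_i$, so in
this case $\eta\ge m^{-O(1)}$. For a band that fills the interval, van Hove
peaks, Dirac points and power-law edges can thus make the condition number grow
at most as a power of $m$.

For the double-delta function
$\frac12\delta(x-\frac14)+\frac12\delta(x-\frac34)$ with $m\ge4$, the margin is
zero and no density has the given moments. Case (c) still applies. The integral
of $(x-\frac14)^2(x-\frac34)^2$ against $p_\lambda$ is $O(\epsilon)$, so the weight
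farther than $s$ from the two points is $O(\epsilon/s^2)$. The peaks can be made
as narrow as we please at a cost polylogarithmic in their inverse width.

For an electronic structure problem, scale the spectrum to $[0,1]$ and apply
case (c) to the normalized density of states. Let $\mathcal N$ and
$\mathcal N_\lambda$ be the true and the reconstructed integrated densities. There
is a polynomial of degree at most $m$, with values in $[0,1]$, that is within
$\epsilon$ of a given unit step outside an interval of length
$s=O(L/m)$~\cite{Gilyen}. By Eq.~(\ref{norms}), its integrals against the two
distributions differ by at most $\sqrt2\,\epsilon$. This standard argument gives
\be
\mathcal N(x-s)-O(\epsilon)\le\mathcal N_\lambda(x)
\le\mathcal N(x+s)+O(\epsilon).
\ee
Choose $\epsilon$ small compared with the weight of a single level. The
reconstructed Fermi level then lies within $O(L/m)$ of the interval between the
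highest occupied and lowest empty levels, for metals and insulators alike. It
can be found by bisection from the cell integrals above, at a total cost of
$m\,\pl$.

To summarize, the maxent problem with Chebyshev moments is polynomially
conditioned in $m/\eta$, and it can be solved to high accuracy in nearly linear
time for exact, noisy and singular data. These are worst-case results for one
dimension and a flat default model. The exponent $c$ that comes out of the proof
is large, the algorithm uses multiple precision, and we have not implemented it.
We therefore make no claim about its speed relative to existing codes at a few
hundred moments.

\begin{thebibliography}{99}
\bibitem{note1}
The error bars need only be monotone up to a constant factor, that is,
$\sigma_j\le C\sigma_k$ for $j\le k$. In the reduction to powers of two one then
rounds up $\max_{j\le k}\sigma_j$. The contraction factor becomes
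$1-1/(4C^2)$, and the cost is multiplied by a factor depending only on $C$.
\end{thebibliography}

\end{document}
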